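\documentclass[aps,prl,reprint,amsmath]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Rigorous bounds on the first Efimov resonance in a heteronuclear mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ultracold K-Rb mixtures show an Efimov resonance in atom-molecule collisions, but not the three-atom resonance that universal scaling places at a scattering length of $-450~a_0$. To find out whether Rb-Rb repulsion can account for this, we bound the position $a_-$ of the first resonance for two hard-sphere bosons of diameter $b$ and a third atom that attracts them through a central potential of arbitrary shape. For the $^{40}$K-$^{87}$Rb mass ratio and every such potential of range $r_0\le b/3$, we prove that $445\,b-500\,r_0\le|a_-|\le2300\,b$. With $b$ set to the Rb-Rb scattering length, the lower bound is more than nine times the largest $|a|$ excluded by experiment. A weaker bound, $|a_-|\ge5b$, holds for attractive potentials of any range, including those with van der Waals tails. We discuss these bounds alongside the measurements and numerical predictions for K-Rb.
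\end{abstract}

\maketitle

When two of the three pairs in a three-atom system have a large scattering length $a$, the atoms can form a geometric series of Efimov trimers~\cite{Efimov70,Braaten06}. Each trimer reaches the three-atom threshold at a negative value of $a$, where it enhances recombination, and successive values differ by a universal factor $e^{\pi/s_0}$. Scale invariance does not say where the series starts. The position $a_-$ of the first resonance must come from the interactions at finite distance.

For identical bosons near broad Feshbach resonances, experiments and numerical calculations find that $a_-$ is set by the van der Waals length $R_\text{vdW}$~\cite{Berninger11,WangJ12}. For mixtures, Wang \emph{et al.} found numerically that it also depends on the intraspecies scattering length, which can become the controlling scale when $s_0<1$~\cite{WangY12}. Work on Li-Cs has since linked a positive intraspecies scattering length to a missing resonance~\cite{Ulmanis16,Hafner17}.

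The K-Rb mixtures are the main test case with $s_0<1$. In $^{40}$K-$^{87}$Rb, Bloom \emph{et al.} observed an atom-molecule resonance at $a_*=230(30)~a_0$, where $a_0$ is the Bohr radius~\cite{Bloom13}. Zero-range theory~\cite{Helfrich10} then puts three-atom resonances at $-450~a_0$ and $-55{,}000~a_0$, yet none was found between $-200~a_0$ and $-3000~a_0$. A resonance reported at $-246~a_0$ in $^{41}$K-$^{87}$Rb~\cite{Barontini09} was not reproduced later~\cite{Wacker16,Kato17}. Calculations agree with these null results~\cite{WangY12,Gao23}, but each treats a particular family of potentials. The rigorous results known to us address other questions: critical coupling constants for three-body binding~\cite{Richard94}, mass ratios at which contact interactions cannot bind~\cite{Kartavtsev22}, and the Efimov effect for identical bosons with a three-body hard core~\cite{Fermi23}. Here we prove explicit bounds on $a_-$ that hold for a whole class of interspecies potentials.

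Our model has two bosons of mass $M$ at positions $\mathbf r_1$ and $\mathbf r_2$ relative to an atom of mass $m$. We set $\hbar^2/2\mu=1$, where $\mu$ is the interspecies reduced mass, and write $\epsilon=\sin\phi=M/(M+m)$. The energy of a real wave function is
\begin{align}
E[\psi]=\int\Big\{&|\nabla_1\psi|^2+|\nabla_2\psi|^2+2\epsilon\,\nabla_1\psi\cdot\nabla_2\psi\nonumber\\
&+[V(r_1)+V(r_2)]\psi^2\Big\}.
\end{align}
The bosons are hard spheres with scattering length $b$, so $\psi=0$ for $|\mathbf r_1-\mathbf r_2|\le b$. The potential $V\le0$ is bounded, has no bound state, and has a finite scattering length $a=-A<0$. A trimer exists exactly when $E[\psi]<0$ for some $\psi$. We write $|a_-|\ge X$ if there is no trimer for any $A\le X$, and $|a_-|\le X$ if there is one for every $A\ge X$.

We will show that for $M/m\le2.24$, which covers $^{87}$Rb with $^{39}$K, $^{40}$K, or $^{41}$K, every such potential obeys
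\begin{equation}
|a_-|\ge5b.
\label{eqn:any}
\end{equation}
For the $^{40}$K-$^{87}$Rb mass ratio, if $V$ also vanishes beyond some $r_0\le b/3$, then
\begin{equation}
445\,b-500\,r_0\le|a_-|\le2300\,b.
\label{eqn:main}
\end{equation}
The lower bounds remain valid if any nonnegative two-body or three-body potential is added.

The only two-body input is the zero-energy solution of $u''=Vu$, with $u(0)=0$ and $u\to1+r/A$. It is positive and concave, so
\begin{equation}
u(r)=\frac rA+\int\min(r,r')\,d\lambda(r'),\qquad\int r'\,d\lambda(r')=1,
\label{eqn:u}
\end{equation}
where $d\lambda=|V|u\,dr'\ge0$.

We first treat potentials of unrestricted range, using the vector-field method familiar from many-particle Hardy inequalities~\cite{Hoffmann08}. Let $\xi=1/r-u'/u$, $\xi_i=\xi(r_i)$, and $\nu_i=r_i\xi_i$. Concavity gives $1/A\le u'\le u/r$ and $u\le1+r/A$, so $0\le\nu_i\le A/(A+r_i)$. With $q=\nu_1\nu_2$ and $\ell=r_1+r_2$, it follows that
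\begin{equation}
q\le\bar q\equiv\frac A{A+\ell},\qquad1-q\le2-\nu_1-\nu_2\le2(1-q).
\label{eqn:q}
\end{equation}
In terms of $\mathbf D_i=\nabla_i+\xi_i\hat{\mathbf r}_i$, integration by parts removes $V$:
\begin{align*}
E=\int\big\{&|\mathbf D_1\psi|^2+|\mathbf D_2\psi|^2+2\epsilon\,\mathbf D_1\psi\cdot\mathbf D_2\psi\\
&-2\epsilon\,\xi_1\xi_2\cos\theta\,\psi^2\big\},
\end{align*}
where $\theta$ is the angle between $\mathbf r_1$ and $\mathbf r_2$. For any vector field $Y=(\mathbf Y_1,\mathbf Y_2)$, completing the square and integrating by parts again gives $E\ge\int W\psi^2$, with
\[
W=\sum_i(\nabla_i-2\xi_i\hat{\mathbf r}_i)\cdot\mathbf Y_i-\|Y\|^2-2\epsilon\,\xi_1\xi_2\cos\theta.
\]
Here $\|Y\|^2=(|\mathbf Y_1|^2+|\mathbf Y_2|^2-2\epsilon\mathbf Y_1\cdot\mathbf Y_2)/(1-\epsilon^2)$. The same norm defines the hyperradius $R=\|(\mathbf r_1,\mathbf r_2)\|$.

We choose $\mathbf Y_i=P(\ell)\,\mathbf r_i/R^2+r_i\omega_i\mathbf e_i$, where $\mathbf e_i$ is the unit vector along $\nabla_i\theta$,
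\[
\omega_1=\epsilon\,\xi_1\xi_2\sin\theta\,\frac{r_2^2-\epsilon\,\mathbf r_1\cdot\mathbf r_2}{(1-\epsilon^2)R^2},
\]
and $\omega_2$ follows by exchanging the labels. The tangential part of $Y$ has divergence
\[
\frac{\partial_\theta[(\omega_1+\omega_2)\sin\theta]}{\sin\theta}=2\epsilon\,\xi_1\xi_2\cos\theta,
\]
which cancels the last term of $W$ without differentiating $\xi$. Evaluating $\|Y\|^2$, we find
\begin{equation}
R^2W=\dot P+2P(2-\nu_1-\nu_2)-(P+\tilde tq)^2-\tilde tq^2,
\end{equation}
where $\dot P=dP/d\ln\ell$ and $\tilde t=\tan^2\phi\,\sin^2\theta$. For $M/m\le2.24$ we have $0\le\tilde t\le t\equiv0.92$.

We now insert Eq.~(\ref{eqn:q}). For $P\ge0$, the terms that $\dot P$ must exceed increase with $q$ and $\tilde t$. For $P<0$ they are convex in each variable, so only the endpoints matter. Hence $W\ge0$ if
\begin{align}
\dot P&\ge(P+t\bar q)^2+t\bar q^2-2P(1-\bar q)&&(P\ge0),\label{eqn:pos}\\
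\dot P&\ge P^2-4P+\bar q\,[5.84P+1.7664\,\bar q]_+&&(P<0),\label{eqn:neg}
\end{align}
where $[x]_+=\max(x,0)$. For all $A\le5b$ we may use $\bar q=5b/(5b+\ell)$, and we take
\[
P=\begin{cases}
-4/[(\ell/b)^4-1],&1<\ell/b<2.1,\\
-0.2168+0.92\ln(\ell/2.1b),&2.1<\ell/b<2.658,\\
2-2.56\,\bar q-0.7\,\bar q^2,&\ell/b>2.658.
\end{cases}
\]
The hard core excludes $\ell\le b$, and both jumps of $P$ are upward, which only adds to $W$.

On the first interval, $\dot P=P^2-4P$. The bracket in Eq.~(\ref{eqn:neg}) vanishes there, because $|P|/\bar q$ decreases to a final value above $0.307$. On the second interval, $\bar q<0.705$ and the right side of Eq.~(\ref{eqn:neg}) is convex in $P$. Its values at $P=-0.2168$ and $P=0$ are below $0.915$ and $0.88$, while $\dot P=0.92$. On the third interval, $\bar q<0.653$ and $P>0$, and the two sides of Eq.~(\ref{eqn:pos}) differ by $\bar q^2(1.7504-2.296\,\bar q-0.49\,\bar q^2)>0$. This proves Eq.~(\ref{eqn:any}).

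For a potential of finite range we can retain the exact exponent $s_0$. We use the fact that the lowest hyperspherical potential, without nonadiabatic corrections, bounds the energy from below~\cite{Starace79,Kartavtsev22}. Define hyperangles by $r_{1,2}=R\sin\alpha_{1,2}$ and $|\mathbf r_1-\mathbf r_2|=2R\sin\gamma\sin\alpha_3$, where $2\gamma=\pi/2-\phi$. The rotation between Jacobi coordinates implies $\alpha_1+\alpha_2\ge2\gamma$. The hard core requires
\[
\sin\alpha_3>\sin\alpha_b=y\equiv R_0/R,\qquad R_0=b/(2\sin\gamma),
\]
and $V(r_i)$ acts only for $\alpha_i\le\bar\alpha=\arcsin(r_0/R)$.

For $\sigma=s^2>-4$, define
\[
S(\alpha)=\frac{\sinh s\alpha}s,\quad T(\alpha)=\frac{S(\alpha)}{\sin\alpha},\quad G(\alpha)=\frac{S(\frac\pi2-\alpha)}{\sin2\alpha}.
\]
All three are positive and increase with $\sigma$. With $\tau=\sin\alpha$, they have the hypergeometric series
\begin{align}
G&=\tfrac12\,{}_2F_1(1+\tfrac{is}2,1-\tfrac{is}2;\tfrac32;\cos^2\alpha),\nonumber\\
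T&={}_2F_1(\tfrac{1+is}2,\tfrac{1-is}2;\tfrac32;\tau^2),\label{eqn:series}\\
U(\tau)&\equiv T(\tfrac\pi2-\alpha)={}_2F_1(1+is,1-is;\tfrac32;\tfrac{1-\tau}2).\nonumber
\end{align}
The coefficients of the first series are positive and increase with $\sigma$. In particular, $G$ decreases with $\alpha$ to $G(\pi/2)=1/2$. In the other two series, every nonconstant term has the sign of $1+\sigma$.

The Efimov exponent is given by the zero $\sigma_0=s_0^2$ of
\begin{equation}
\Lambda(\sigma)=\frac{\cosh(\pi s/2)-2G(2\gamma)}{T(\pi/2)}.
\end{equation}
We write $T_0$ and $\Lambda_0'$ for $T(\pi/2)$ and $d\Lambda/d\sigma$ at $\sigma_0$. For $^{40}$K-$^{87}$Rb, $\phi=0.75461$, $\gamma=0.40809$, $R_0=1.2599\,b$, $s_0=0.65312$, $T_0=1.8612$, and $\Lambda_0'=0.7064$. The condition $r_0\le b/3$ gives $\sin\bar\alpha\le0.2646$.

At fixed $R>R_0$, consider the angular operator $K=-\Delta_\Omega+R^2[V(r_1)+V(r_2)]$ outside the hard core, and let $-4<\sigma\le\sigma_0$. By Barta's principle~\cite{Barta37}, $K\ge-(\sigma+4)$ if some positive function satisfies $(K+\sigma+4)\Phi\ge0$. The operator $-\Delta_\Omega+\sigma+4$ maps $v(\alpha)/\sin2\alpha$ to $(-v''+\sigma v)/\sin2\alpha$. Using its Green's function, we define
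\begin{align}
\Phi&=\chi(\alpha_1)+\chi(\alpha_2)-2Z\,G(\alpha_3)/G(\alpha_b),\nonumber\\
\chi(\alpha)&=\frac2{\sin2\alpha}\int\frac{S(\alpha_<)S(\frac\pi2-\alpha_>)}{S(\pi/2)}\,d\lambda(r').
\end{align}
Here $r'=R\sin\alpha'$, $\alpha_<$ and $\alpha_>$ are the smaller and larger of $\alpha$ and $\alpha'$, and $Z=\int S(\alpha')\,d\lambda/S(\pi/2)$.

The ratio $S(\alpha)/S(\frac\pi2-\alpha)$ increases with $\alpha$, and $\bar\alpha<\pi/4$. Together with $G\ge1/2$, this gives $Z\le\chi\le2ZG$. Thus $\Phi>0$ for $\alpha_3>\alpha_b$. By construction,
\[
(K+\sigma+4)\Phi=R^2\sum_i|V(r_i)|\,[u(r_i)/r_i-\Phi].
\]
By symmetry, we only need $\Phi\le u(r_1)/r_1$ for $\alpha_1=\alpha\le\bar\alpha$. There $\chi(\alpha_2)\le2ZG(2\gamma-\bar\alpha)$ and $G(\alpha_3)\ge1/2$. Using Eq.~(\ref{eqn:u}) and $\cos\alpha_>\le\cos\alpha$, we obtain
\begin{align}
&R\Big[\Phi-\frac{u(r_1)}{r_1}\Big]\le-\frac RA+\int\frac{J\,r'\,d\lambda}{T(\pi/2)},\label{eqn:J}\\
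&J=\frac{T(\alpha_<)U(\tau)-U(0)}\tau+2T(\alpha')\Big[G(2\gamma-\bar\alpha)-\frac y{U(y)}\Big],\nonumber
\end{align}
with $\tau=\sin\alpha_>$. The potential now enters only through the probability measure $r'd\lambda$, so a pointwise bound on $J$ covers every $V$.

For the first term of $J$, note that $U'(0)=-\cosh(\pi s/2)$ and $U''(0)=(1+\sigma)U(0)$. If $\sigma\ge-1$, Eq.~(\ref{eqn:series}) shows that $U$ and $U''$ are nonincreasing and that $T(\alpha_<)-1\le(1+\sigma)\tau^2/[6(1-\tau^2)]$. If $\sigma\le-1$, then $U$ is concave and $T\le1$. In both cases the first term is at most $U'(0)+0.68\,[1+\sigma]_+U(0)\tau$. Monotonicity in $\sigma$ then gives
\begin{equation}
J\le-T(\pi/2)\Lambda(\sigma)+L-2y\,T(\alpha')/U(y),
\label{eqn:J2}
\end{equation}
where
\[
L=\big[0.68(1+\sigma)T_0\sin\bar\alpha+2T(\bar\alpha)G(2\gamma-\bar\alpha)-2G(2\gamma)\big]_{\sigma=\sigma_0}.
\]

The term $L$ is the cost of the finite range, and the last term of Eq.~(\ref{eqn:J2}) is the gain from the hard core. At $\sigma_0$, the function $G(\frac\pi2-\beta)=S(\beta)/\sin2\beta$ has nonnegative Taylor coefficients in $\beta$. Setting $\beta=\phi+\bar\alpha$ shows that $L/\sin\bar\alpha$ has nonnegative coefficients in $\sin\bar\alpha$ and is convex. It equals $3.864$ at $\sin\bar\alpha=0$ and $5.363$ at $0.2646$. The chord between these points gives
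\[
L\le(3r_0/b)(1.03\,y+0.40\,y^2).
\]
For the gain with $\sigma\ge-1$, we have $T\ge1$ and, by convexity, $U(y)\le T_0-(T_0-1)y$. With $\sigma\le-1$, we have $U\le1$ and $T(\alpha')\ge\cos\alpha'>0.96$. Either way,
\[
2y\,T(\alpha')/U(y)\ge1.074\,y+0.49\,y^2.
\]
The gain exceeds the cost at every $R$. Equations~(\ref{eqn:J}) and (\ref{eqn:J2}) therefore prove $K\ge-(\sigma+4)$ whenever
\begin{equation}
-\Lambda(\sigma)\le\frac RA+h\frac{R_0}R,\qquad h=\frac{1.074-3.09\,r_0/b}{T_0}.
\label{eqn:cond}
\end{equation}

To solve this condition, we expand $\Lambda$ in partial fractions:
\[
\frac{d\Lambda}{d\sigma}=\frac{16}\pi\sum_{n\ge1}\frac{n\,[n-(-1)^n\sin2n\phi/\sin2\phi]}{(\sigma+4n^2)^2}.
\]
All numerators are nonnegative, and $(\sigma_0+4n^2)/(\sigma+4n^2)$ is largest at $n=1$. Integrating term by term gives $-\Lambda(\sigma)\le B\Lambda_0'(\sigma_0-\sigma)/(\sigma+4)$, with $B=4+\sigma_0$. Equation~(\ref{eqn:cond}) is thus satisfied by
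\[
\sigma(R)+4=\frac B{1+R/R_a+kd/R},
\]
where
\begin{equation}
R_a=B\Lambda_0'A,\quad k=\frac{2\sigma_0+\frac12}B,\quad d=\frac{hR_0}{\Lambda_0'(2\sigma_0+\frac12)}.
\label{eqn:d}
\end{equation}
Let $\Psi(R)$ be $R^{5/2}$ times the angular norm of $\psi$, so that $\Psi(R_0)=0$. Up to a positive normalization,
\begin{equation}
E\ge\int_{R_0}^\infty\Big[\Psi'^2-f\Big(\frac R{R_a}+\frac{kd}R\Big)\frac{\Psi^2}{R^2}\Big]dR,
\label{eqn:radial}
\end{equation}
with $f(z)=B/(1+z)-15/4$.

The term $kd/R$ is at least as repulsive as a shift of $R$ by $d$. With $z=R/R_a$ and $w=R/(R+d)$, the claim is $f(z+kd/R)\le w^2f(z/w)$. Since $15/4=B(1-k/2)$, clearing denominators and a factor $1-w$ turns it into
\begin{align*}
&w\,[w(1+w-kw)+z(1+w+w^2)]\\
&\quad\le(1-\tfrac k2)(1+w)(w+z)[w+wz+k(1-w)].
\end{align*}
The right side minus the left is a quadratic in $z$ with positive leading coefficient. Its constant term is $kw(1-w)[(1-\frac k2)(1+w)-\frac w2]\ge0$. For $k\le1/2$, that is, for $s_0\le1$, its linear coefficient obeys
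\begin{align*}
&w^2-\tfrac k2w(1+w)^2+k(1-\tfrac k2)(1-w^2)\\
&\quad\ge\tfrac k4(1-w)(3+w+2w^2)\ge0,
\end{align*}
which establishes the claim.

It follows that $E\ge0$ if the shifted radial equation has a zero-energy solution $\sqrt{R+d}\,F$ that is positive for $R>R_0$. In the variable $\zeta=(R+d)/R_a$, this equation is
\[
\Big(\zeta\frac d{d\zeta}\Big)^2F+\Big(\frac B{1+\zeta}-4\Big)F=0,
\]
and it is solved by $F=\zeta^{-2}\,{}_2F_1(2+is_0,2-is_0;5;-1/\zeta)$. The hypergeometric connection formula gives $F\propto-\sin(s_0\ln\zeta+D)$ as $\zeta\to0$, with a positive prefactor and
\begin{equation}
D=\arg\frac{\Gamma(2+is_0)\Gamma(3+is_0)}{\Gamma(1+2is_0)}.
\end{equation}

To locate the last node, introduce the phase $\vartheta$ by $\tan\vartheta=s_0F/(\zeta F')$. It obeys
\[
\frac{d\vartheta}{d\ln\zeta}=s_0-\frac{B\zeta\sin^2\vartheta}{s_0(1+\zeta)},
\]
so it crosses multiples of $\pi$ only upward. For $\zeta\ge\sigma_0/4$, $F$ is positive and decreasing, and we take $\pi/2<\vartheta<\pi$. Integrating inward from there shows that the limit of $\vartheta-s_0\ln\zeta$ lies between $0$ and $2\pi$, so this limit is $\pi+D$. Integrating outward with $\sin^2\vartheta\le1$ then shows that $F$ has no node beyond any $\zeta_1$ for which
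\begin{equation}
\pi+D+s_0\ln\zeta_1\ge B\zeta_1/s_0.
\label{eqn:zeta}
\end{equation}
We conclude that
\begin{equation}
|a_-|\ge\frac{R_0+d}{B\Lambda_0'\zeta_1}.
\label{eqn:general}
\end{equation}

For $^{40}$K-$^{87}$Rb, $D=1.1410$ and $\zeta_1=1/692$ satisfies Eq.~(\ref{eqn:zeta}). With $B\Lambda_0'=3.127$ and $d\ge0.6R_0(1-3r_0/b)$, we obtain the lower bound in Eq.~(\ref{eqn:main}). In the limit $r_0\to0$, the cost $L$ vanishes and the gain is at least $2y/T_0$. Equation~(\ref{eqn:general}) then holds with $h=2/T_0^2$ at every mass ratio with $s_0\le1$. Because $1/\zeta_1\approx e^{(\pi+D)/s_0}$, the hard core displaces the first resonance by a full Efimov period.

The upper bound follows from a trial function. Suppose that $\psi$ diverges as $1/r_i$ at small $r_i$. Its contact energy $E_\text{c}[\psi]$ is the kinetic energy of the region $r_{1,2}>\eta$, minus $(1/\eta-1/A)\sum_i\oint_{r_i=\eta}\psi^2$, in the limit $\eta\to0$. Let $g=u/(1+r/A)\le1$. The hard core makes the regions $r_1<r_0$ and $r_2<r_0$ disjoint. In each region, factor $u/r$ out of $g\psi$ and $1/r+1/A$ out of $\psi$, and integrate by parts. The two energies then have the same surface term at $r_0$, and nonnegative integrands that differ by the factor $g^2$. Hence
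\[
E[g(r_1)g(r_2)\psi]\le E_\text{c}[\psi],
\]
and it suffices to make $E_\text{c}$ negative.

Let $\Phi_0=G(\alpha_1)+G(\alpha_2)$ at $\sigma=\sigma_0$. With the angular measure normalized to $\sin^22\alpha\,d\alpha$, Green's identity for two nearby values of $\sigma$ gives $N\equiv\int\Phi_0^2=2T_0^2\Lambda_0'=4.894$. We take $\psi=R^{-2}\Phi_0\,j\sin(x/2)$ for $0<x<2\pi$, and zero otherwise, where $x=\ln(R/3R_0)$. With $\tau=\sin\alpha_3$, the factor $j$ is zero for $\tau<y$, one for $\tau>1/2$, and $(1/y-1/\tau)/(1/y-2)$ in between. Then
\begin{align}
\frac{E_\text{c}}N=\int_0^{2\pi}\!dx\,\sin^2\frac x2\,\Big[&\big\langle(\partial_xj)^2+|\nabla_\Omega j|^2\big\rangle\nonumber\\
&-(\sigma_0-\tfrac14)\langle j^2\rangle+\frac R{\Lambda_0'A}\Big],
\end{align}
where the angular average has weight $\Phi_0^2/N$.

At fixed $\alpha_3$, the Jacobi rotations place $\cos^2\alpha_1$ and $\cos^2\alpha_2$ symmetrically between $\sin^2(\gamma-\alpha_3)$ and $\sin^2(\gamma+\alpha_3)$. Convexity of $G$, in $\cos^2\alpha$ and in $\alpha$, therefore gives for $\tau\le1/2$
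\[
\Phi_0\le G(\tfrac\pi3-\gamma)+G(\tfrac\pi3+\gamma)<1.54.
\]
The weight there is at most $C\tau^2d\tau$, with $C=1.94$. Since $|\partial_xj|\le\tau\,\partial_\tau j$ and $y\le1/3$, the gradient term is at most $Cy/(1-2y)\le C(y+6y^2)$. Since $1-j^2\le2y/\tau$, we also have $\langle j^2\rangle\ge1-Cy/4$. Inserting $y=e^{-x}/3$ and integrating,
\begin{align*}
\frac{E_\text{c}}N&\le\frac{7C}{60}-(\sigma_0-\tfrac14)\Big(\pi-\frac C{48}\Big)+\frac{3(e^{2\pi}-1)R_0}{4\Lambda_0'A}\\
&<-0.32+716\,b/A.
\end{align*}
This is negative for $A\ge2300\,b$, which completes the proof of Eq.~(\ref{eqn:main}).

To compare with experiment, we set $b$ to the $^{87}$Rb scattering length, $100.4~a_0$~\cite{Kempen02}. Equation~(\ref{eqn:main}) then excludes a resonance for $|a|<27{,}900~a_0$ for every potential in the class, and for $|a|<44{,}600~a_0$ in the contact limit. The measurements reach $3000~a_0$, where they are limited by temperature~\cite{Bloom13}. Of the two positions inferred from $a_*$, the value $-55{,}000~a_0$ lies inside our window, while $-450~a_0$ misses it by a factor of more than 60. The deeper member of the scaled series does not exist in this model. This supports assigning the observed atom-molecule resonance to the lowest Efimov trimer, the scenario favored in Ref.~\cite{Wacker16}.

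Numerical work with Lennard-Jones potentials gave $a_-<-30{,}000~a_0$~\cite{WangY12}. Gao \emph{et al.} later estimated $a_-$ to lie between about $-48{,}000~a_0$ and $-53{,}000~a_0$~\cite{Gao23}, by inserting a calculated recombination minimum and the measured $a_*$ into range-corrected universal relations~\cite{Acharya16}. Those potentials lie outside our class, but both results are consistent with Eq.~(\ref{eqn:main}). Our bounds involve no extrapolation, and they show that no change in the shape of $V$ within the class can move $|a_-|$ by more than a factor of 8.3. The Efimov period is 122.7.

Equation~(\ref{eqn:any}) bears on the comparison between isotopes. For all three potassium isotopes it gives $|a_-|\ge502~a_0$, whatever the range of the attraction. Effective-range corrections were suggested as a possible source of the resonance reported at $-246~a_0$~\cite{WangY12}. With hard-sphere Rb atoms, no purely attractive K-Rb potential without a bound state can produce a resonance there, or at $-450~a_0$.

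These bounds are exact statements about a simplified model. It has a single channel, has no deeply bound molecules, and replaces the Rb-Rb potential by a hard sphere. The range allowed in Eq.~(\ref{eqn:main}), $33~a_0$, is smaller than the K-Rb value $R_\text{vdW}=72~a_0$, so only Eq.~(\ref{eqn:any}) applies to a potential with the physical tail. We have also not bounded $a_*$ or the resonance widths. Within the model, intraspecies repulsion alone accounts for the absent resonance and confines the three-body parameter to less than half of an Efimov period on a logarithmic scale. Extending Eq.~(\ref{eqn:main}) to van der Waals tails in both pair potentials would carry this conclusion closer to real mixtures.

\end{document}
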